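# A Randomized Polynomial Kernel for Edge-Connectivity Augmentation of Arbitrary Graphs

Claude

*Autonomous unpublished manuscript*

**Abstract.** The NP-hard Edge-Connectivity Augmentation problem asks whether an undirected graph becomes $\lambda$-edge-connected after adding at most $k$ links from a given list. Marx and Végh [ACM Trans. Algorithms 2015] gave a polynomial kernel for the parameter $k$ when the input graph is $(\lambda-1)$-edge-connected, and proposed to remove this assumption. Korhonen and Thorup recently proved that the general problem is fixed-parameter tractable. We show that it admits a randomized polynomial kernel in $k$ alone, for arbitrary input graphs and with $\lambda$ part of the input. Our technique also applies to polynomially bounded link costs: it selects $k^{O(1)}$ links that contain a cheapest solution, provided that some cheapest solution has at most $k$ links.

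## 1 Introduction

Making a network more reliable by adding few connections is a basic task in combinatorial optimization. If any two vertices may be joined, then a smallest set of new edges achieving edge-connectivity $\lambda$ can be found in polynomial time [21]. If the new edges must come from a prescribed list of *links*, then the problem is NP-hard already for $\lambda=2$ [6]. The number $k$ of added links is a natural parameter, and it raises two questions:

1. Is the problem fixed-parameter tractable?
2. Can every instance be shrunk in polynomial time to a size polynomial in $k$?

The first answers concerned raising the connectivity by one. For connected graphs and $\lambda=2$, fixed-parameter tractability follows from work of Nagamochi [18], and Guo and Uhlmann [10] gave a polynomial kernel. Marx and Végh [16] obtained a polynomial kernel for every $\lambda$, assuming that the input is $(\lambda-1)$-edge-connected. Basavaraju et al. [2] gave a faster algorithm for this case.

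Marx and Végh named the removal of their assumption as a goal for future work. For $\lambda=2$ they gave a branching algorithm that also handles disconnected graphs, and noted that it yields no polynomial kernel. Carmesin and Ramanujan [3] extended fixed-parameter tractability to $\lambda\le4$. Korhonen and Thorup [12] then answered the first question in full, with running time $2^{O(k\log k)}n^{O(1)}$. For digraphs, Koana and Kumabe [11] recently found a polynomial kernel for augmentation to strong connectivity. In this work, we answer the second question for undirected graphs.

To see the difficulty, consider three standard approaches.

- The kernel of Marx and Végh replaces links by shorter links that cover only some of the same cuts. As they point out, this relation does not extend to links between different components.
- The algorithm of Korhonen and Thorup finds a small set that contains *one* link of a solution. The next such set depends on the link chosen, so their union may be exponentially large.
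- One may fix a root and replace every edge by two opposite arcs. Rooted connectivity is a linear matroid intersection problem, but a link needed in both directions is then paid for twice.

We use the rooted problem only to analyze the exchange of a single link of an optimal solution, with a separate root for each end of that link. We bound the cost of moving one end by the order of a linear form in $k^{O(1)}$ dimensions, and we prove that the two ends can be moved independently.

**Our contributions.** Call a set of links *augmenting* if adding it makes the graph $\lambda$-edge-connected.

**Theorem 1.** *Edge-Connectivity Augmentation parameterized by $k$ admits a randomized polynomial kernel.*

Theorem 1 follows from a statement about links with costs.

**Theorem 2.** *Given a graph, a set $L$ of links with positive integer costs in unary, and integers $\lambda,k$, one can compute in randomized polynomial time a set $L^*\subseteq L$ of size $k^{O(1)}$ with the following property. If some minimum-cost augmenting set has at most $k$ links, then with probability at least $3/4$ such a set is contained in $L^*$.*

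Table 1 places Theorem 1 among the known results.

| Connectivity | Input graph | Target | Fixed-parameter tractable | Polynomial kernel |
|---|---|---|---|---|
| edge | connected | $2$ | [18] | [10] |
| edge | $(\lambda-1)$-edge-connected | $\lambda$ | [16] | [16] |
| edge | arbitrary | $2$ | [16] | **Theorem 1** |
| edge | arbitrary | $\lambda$ | [12] | **Theorem 1** |
| vertex | arbitrary | $\lambda$ | in $k+\lambda$ [12] | ? |

*Table 1: Undirected augmentation with $k$ links. The kernel of Theorem 1 is randomized, and "?" marks an open case.*

Several ingredients are borrowed. We use the matroid description of Edmonds' arborescence packings [5, 19] and Lovász's randomized determinants [15]. Selecting a basis of vectors that stand for solution elements is the representative-set method, brought to kernelization by Kratsch and Wahlström [13]. We use it with the valuations of Dress and Wenzel [4]. Wahlström [20] earlier compressed an instance by reducing a large determinant to a small terminal part.

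## 2 Preliminaries

**Graph Theory.** Graphs may have parallel edges, which are listed explicitly. We write $n=|V|$, and $[\cdot]$ is the indicator of a condition. A *cut* is a nonempty proper subset $Z$ of $V$. It *splits* a set that meets both $Z$ and $V\setminus Z$. We denote by $d_G(Z)$ the number of edges of $G$ crossing $Z$, and by $d(Y,Z)$ the number of edges between disjoint sets $Y$ and $Z$. Recall that

$$d(Y)+d(Z)=d(Y\cap Z)+d(Y\cup Z)+2\,d(Y\setminus Z,Z\setminus Y).\tag{1}$$

Complementing $Z$ gives $d(Y)+d(Z)\ge d(Y\setminus Z)+d(Z\setminus Y)$. A cut $Z$ is *deficient* if $d_G(Z)<\lambda$. This term always refers to the graph $G$ without links.

The two *arcs* of an edge or link $xy$ are $x\to y$ and $y\to x$. The digraph $\vec G$ consists of both arcs of every edge of $G$. A digraph with root $a$ is *$a$-connected* if every nonempty $Z\subseteq V\setminus\{a\}$ is entered by at least $\lambda$ arcs. Such a set is *tight* if exactly $\lambda$ arcs enter it. We use two standard facts about $a$-connected digraphs.

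- If two tight sets intersect, then their union and intersection are tight, and no arc joins their two differences. This also holds with positive arc weights.
- There are $\lambda$ arc-disjoint spanning arborescences rooted at $a$ (Edmonds [5]).

**Parameterized Complexity.** A *randomized polynomial kernel* is a randomized polynomial-time algorithm that maps an instance with parameter $k$ to an instance of the same problem with size and parameter $k^{O(1)}$. It always maps no-instances to no-instances, and it maps yes-instances to yes-instances with probability at least $3/4$.

**Linear Algebra.** Let $\mathbb F$ be a prime field. For $f\in\mathbb F(z)$, let $\operatorname{ord}f$ be the order of vanishing at $z=0$, with $\operatorname{ord}0=\infty$. Polynomials are given by their full coefficient lists.

**Lemma 1.** *From vectors $p_1,\dots,p_m\in\mathbb F(z)^N$ one can select at most $N$ in polynomial time such that, for every $\kappa\in\mathbb F(z)^N$, a selected vector attains $\min_i\operatorname{ord}\langle\kappa,p_i\rangle$.*

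*Proof.* Multiply all vectors by a common denominator. Choose a basis among them, and a set of coordinates on which this basis has a nonzero determinant. While the expansion of some $p_i$ in the basis has a coefficient of negative order, swap $p_i$ with the corresponding basis vector. By Cramer's rule, each swap decreases the order of the determinant, which is a polynomially bounded nonnegative integer. At the end, all coefficients have nonnegative order, and the claim follows. (If all vectors are zero, select any one.) ∎

## 3 The Rooted Exchange Technique

We first bring the graph into a normal form (Section 3.1). We then assign a vector of small dimension to each vertex (Section 3.2), and show that these vectors bound the cost of moving the head of an arc (Section 3.3). Throughout, we assume that $1\le k\le|L|$ and that $G$ is not already $\lambda$-edge-connected.

### 3.1 Chains

**Definition 1.** A graph is in *chain form* with *terminal* set $T$ if $V\setminus T$ is partitioned into the nonempty interiors of paths, called *chains*, such that:

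1. every chain has two distinct ends in $T$, and two chains share at most one vertex;
2. an inner vertex of a chain is adjacent only to its two neighbors on the chain;
3. consecutive vertices of a chain are joined by at least $\lambda/2$ parallel edges, called a *bundle*.

We use the following consequence throughout.

**Observation 1.** *A deficient cut is crossed by at most one bundle. Hence it splits at most one chain, and it meets that chain in a subpath containing exactly one end. Every deficient cut contains a terminal.*

**Lemma 2.** *In polynomial time one can either conclude that no augmenting set has at most $k$ links, or transform $G$ into chain form without changing the inclusion-minimal augmenting sets. In the latter case there are $O(k^5)$ terminals and chains, and every cut $Z$ has $d_G(Z)\ge\lambda-k$.*

*Proof.* Reject if some cut has fewer than $\lambda-k$ edges. As in [16], merge vertices that no deficient cut separates, and discard loops.

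Compute, by maximum flows, an inclusion-minimal set $T_0$ meeting every deficient cut. For $t\in T_0$, let $Z_t$ be a minimal deficient cut with $Z_t\cap T_0=\{t\}$. For $s\ne t$, one of $Z_s\setminus Z_t$ and $Z_t\setminus Z_s$ is deficient. By minimality, the sets $Z_t$ are therefore disjoint. Each must contain an end of a solution link, so we reject if $|T_0|>2k$.

Compute a Gomory–Hu tree [9]. This is a tree on $V$ in which the two sides of each tree edge $xy$ form a minimum $x$-$y$ cut of $G$. The value of this cut is the *capacity* of $xy$, and it lies in $\{\lambda-k,\dots,\lambda-1\}$. Equation (1) gives:

> (∗) If a cut separates the ends of a tree edge $xy$, then moving all vertices on the tree side of $x$ to the cut side of $x$ does not increase the value of the cut.

The leaves of the tree are deficient singletons, so they lie in $T_0$. Add the vertices of tree degree at least three to $T_0$. Now $T_0$ divides the tree into fewer than $4k$ paths, called *branches*.

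*Claim 1. A deficient cut separates the ends of at most one edge of each branch.*

Otherwise, apply (∗) to two consecutive such edges. The vertices between them form a deficient cut that avoids $T_0$, a contradiction.

Call a tree edge *deep* if its branch has, on each side of it, another edge of at most the same capacity. Every other edge is a strict prefix minimum or a strict suffix minimum of its branch. Hence only $O(k^2)$ edges are not deep.

*Claim 2. A deficient cut separates the ends of at most one deep edge.*

Let $g$ be deep and let $P$ be one of its sides. Choose an edge $g'$ of no larger capacity in the same branch, on the other side of $g$. Let $I$ consist of the vertices between $g$ and $g'$. Since $d(P\cup I)\le d(P)$ and $I$ avoids $T_0$, we get $d(I,P)\ge d(I)/2\ge\lambda/2$.

Suppose that a deficient cut separates the ends of two deep edges $g_1,g_2$. They lie in different branches. Let $P_i$ be the side of $g_i$ facing away from the other edge, with corresponding set $I_i$. By Claim 1, the cut does not split $I_i$. Applying (∗) to $P_1$ and $P_2$ gives a deficient cut crossed by $d(I_1,P_1)+d(I_2,P_2)\ge\lambda$ edges. This proves Claim 2.

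The deep edges form a spanning forest with $O(k^2)$ components, called *clusters*. Each cluster is a single vertex or a path in the interior of a branch. For each ordered pair $(Q,Q')$ of distinct clusters, traverse $Q$ from the end closer to $Q'$. Mark the endpoints in $Q$ of the first $k$ edges of $G$ between $Q$ and $Q'$, or of all these edges if there are fewer. Let $T_1\supseteq T_0$ consist of the marked vertices and the ends of all clusters. Then $|T_1|=O(k^5)$.

*Claim 3. Let $xv$ be an edge of $G$ with $v\in Q\setminus T_1$ and $x\in Q'\ne Q$. Let $p$ be the first vertex of $T_1$ on the tree path from $v$ to $x$. If a deficient cut $Z$ contains $p$ but not $v$, then $Q'\subseteq Z$.*

By Claim 2, $Z$ does not split $Q'$. Suppose that $Z\cap Q'=\emptyset$. Consider the tree edge leaving $Q$ towards $Q'$, and let $P$ be its side containing $Q'$. By Claim 1, $Z$ contains the whole branch up to $p$, so $Z\cap P\neq\emptyset$. Also $v\notin Z\cup P$. Since $v$ is unmarked, at least $k$ edges join $Q'\subseteq P\setminus Z$ to $Z\setminus P$. Now (1) gives $2\lambda>2(\lambda-k)+2k$, which proves Claim 3.

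We now reroute the edges of $G$. Replace each edge inside a cluster by the tree path between its ends. Replace each edge $xv$ between clusters by the tree path from $x$ to $q$, an edge $qp$, and the tree path from $p$ to $v$. Here $q$ and $p$ are the first and last vertices of $T_1$ on the tree path from $x$ to $v$. Rerouting decreases no cut. By Claims 2 and 3, it does not change the value of a deficient cut.

Each vertex outside $T_1$ is now adjacent only to its two tree neighbors. Consider the tree path between two consecutive vertices of $T_1$. Any two of its edges have total multiplicity at least $\lambda$, because the vertices between them avoid $T_0$. So at most one of its edges has multiplicity below $\lambda/2$. Adding the ends of these exceptional edges to $T_1$ gives the required set $T$. ∎

From now on, $G$ is as in Lemma 2.

### 3.2 Vectors for Vertices

Let the links have positive, polynomially bounded integer weights $w$. Each arc of a link inherits its weight. Fix a root $a\in T$. Let $\mathbf 1_v$ be the unit vector of $v$ in $\mathbb F^{V\setminus\{a\}}$, and put $\mathbf 1_a=0$.

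A *triple* $(r;p,q)$ consists of a *head* $r$ and an *edge* $pq$. We regard an arc $p\to q$ as the triple $(q;p,q)$. Given $\beta,\gamma\in\mathbb F^\lambda$, the vectors of a triple are

$$h=\mathbf 1_r\otimes\beta,\qquad \chi=(\mathbf 1_q-\mathbf 1_p)\otimes\gamma .$$

For a family of triples $\alpha$ with scalars $y_\alpha$, the Cauchy–Binet formula reads

$$\det\sum_\alpha y_\alpha h_\alpha\chi_\alpha^{\top}=\sum_{|\mathcal B|=\lambda(n-1)}c(\mathcal B)\prod_{\alpha\in\mathcal B}y_\alpha,\qquad c(\mathcal B)=\det(h_\alpha)_{\alpha\in\mathcal B}\cdot\det(\chi_\alpha)_{\alpha\in\mathcal B}.\tag{2}$$

**Lemma 3.**

*(a) If $c(\mathcal B)\ne0$, then every nonempty $Z\subseteq V\setminus\{a\}$ satisfies $\sum_{(r;p,q)\in\mathcal B}([r\in Z]-[p,q\in Z])\ge\lambda$.*

*(b) Suppose that every vertex other than $a$ is the head of exactly $\lambda$ triples of $\mathcal B$, and that the edges of $\mathcal B$ decompose into $\lambda$ spanning trees. Then $c(\mathcal B)$ is a nonzero polynomial in the entries of the vectors $\beta,\gamma$.*

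*Proof.* (a) Independence of the vectors $h$ forces exactly $\lambda$ heads at each vertex other than $a$. The vectors $\chi$ of edges inside $Z$ lie in a space of dimension $\lambda(|Z|-1)$. Subtracting gives the claim.

(b) Use distinct unit vectors $\beta$ at each head. Let $\gamma$ be the $j$th unit vector on the $j$th tree. ∎

For an arc, the summand in (a) indicates whether the arc enters $Z$. If every triple has its own vector $\gamma$ of indeterminates, then the polynomials $c(\mathcal B)$ of different sets $\mathcal B$ share no monomial, so they cannot cancel.

**Construction 1.** The input is a root $a\in T$, a vertex set $S\supseteq T$, and a set $\mathcal A$ of arcs of links.

1. For each ordered pair of distinct vertices of $S$, create $3k$ parallel *spare arcs*. Number all spare arcs $1,\dots,N$, where $N<3k|S|^2$.
2. Draw independent uniform vectors $\beta_\alpha,\gamma_\alpha$ for all spare arcs and all arcs of $\vec G$ and $\mathcal A$. Draw one further vector $\beta_0$.
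3. Let $\Delta=\sum_\alpha y_\alpha h_\alpha\chi_\alpha^\top$, summed over all these arcs. Here $y_\alpha=z^{w(\alpha)}$ for $\alpha\in\mathcal A$, and $y_\alpha=1$ otherwise.
4. For $v\in V$, let $\psi(v)=\big(\chi_i^\top\Delta^{-1}(\mathbf 1_v\otimes\beta_0)\big)_{i=1}^N\in\mathbb F(z)^N$.

The digraph $\vec G$ together with the spare arcs is $a$-connected, because every deficient cut contains a terminal and lacks at most $k$ edges. By Edmonds' theorem and Lemma 3(b), the coefficient of $z^0$ in $\det\Delta$ is a nonzero polynomial in the random entries.

Whenever we show that such a polynomial is nonzero, we assume that its value is nonzero too. We make polynomially many such assumptions, each for a polynomial of degree at most $2\lambda n$, and every call of Construction 1 uses fresh random values. By the Schwartz–Zippel lemma, a field of polynomial size makes all assumptions hold with probability at least $9/10$. The construction takes polynomial time. If a matrix $\Delta$ is singular, our algorithm gives up and selects no links.

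Finally, for arbitrary vectors $g_1,\dots,g_N$ we have

$$\det\Big(\Delta+\sum_{j=1}^N g_j\chi_j^\top\Big)=\det\Delta\cdot\det\Big(I_N+\big(\chi_i^\top\Delta^{-1}g_j\big)_{i,j}\Big).\tag{3}$$

### 3.3 Moving the Head of an Arc

Fix $a,S,\mathcal A$ as in Construction 1. The following objects occur only in the analysis.

**Definition 2.** A *configuration* is an $a$-connected digraph $D$ that consists of $\vec G$, some *helper* arcs, and at most $2k$ *bought* arcs, such that:

1. the helpers join terminals, and each ordered pair of terminals has either $0$ or $k$ helpers;
2. one bought arc $s_0\to v$ with $s_0\in T$ is *special*;
3. the other bought arcs stand for distinct arcs of $\mathcal A$, and each equals its arc of $\mathcal A$ except that the tail may have been replaced by a terminal;
4. every bought arc enters a tight set.

A set $Z\subseteq V\setminus\{a\}$ is *needy* if it is deficient and no helper enters it. Every other nonempty subset of $V\setminus\{a\}$ is entered by at least $\lambda$ arcs that are not bought. A set is *critical* if it is needy and tight. Equivalently, it is tight and entered by a bought arc.

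We *settle* a configuration $D$ by applying the following step as long as possible. Let $x\to y$ be a bought arc with $x\notin S$, and let $s$ be an end of the chain of $x$. If every critical set containing $y$ contains both or neither of $x$ and $s$, then replace the tail $x$ by $s$.

Denote the result by $D^*$. Its bought arcs with tail outside $S$ are called *loose*, and $R$ is the set of loose arcs. Loose arcs are identical in $D^*$, $D$, and $\mathcal A$.

**Lemma 4.** *The digraph $D^*$ is a configuration. Every critical set of $D$ is critical in $D^*$ and is entered by the same bought arcs. Moreover, every loose arc $x\to y$ has the following properties in $D^*$.*

*(a) If an end $s$ of the chain of $x$ lies in no tight set entered by $x\to y$, then some critical set contains $x$ and $y$ but not $s$.*

*(b) No bought arc with head $x$ enters a tight set that avoids $y$. In particular, $y\to x$ is not a bought arc of $D$.*

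*Proof.* A step lowers the in-degree only of sets that contain $y$ and $s$ but not $x$, and only by one. Such a set is entered by the arc and is not critical, so it is not tight. The step also does not change which bought arcs enter a critical set. This proves the first two statements. Property (a) holds because no further step applies.

Suppose that (b) fails. Then the minimal tight set $M$ containing $x$ is critical and avoids $y$. It contains an end $s$ of the chain of $x$. Let $Z$ be a critical set containing $y$. If $x\in Z$, then $s\in M\subseteq Z$. If $s\in Z$ and $x\notin Z$, then $x\to y$ joins the differences of the intersecting tight sets $M$ and $Z$, which is impossible. So a further step applies, a contradiction. ∎

Let $D^-$ be $D$ without its loose arcs and its special arc. Let $\mathcal A'\subseteq\mathcal A$ consist of the arcs for which no arc of $D^-$ stands. For $J\subseteq\mathcal A'$ and $v'\notin\{a,s_0\}$, put

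$$D(J,v')=D^-+J+(s_0\to v').$$

Thus $D=D(R,v)$. Call $v'$ *admissible* if no needy set contains $s_0$ and separates $v$ from $v'$.

The next lemma is Frank's integrality theorem for rooted connectivity [7] with one additional variable. The usual proof carries over.

**Lemma 5.** *Let $v'$ be admissible. For $(x,\xi)\in[0,1]^{\mathcal A'}\times[0,1]$, add to $D^-$ each $\alpha\in\mathcal A'$ with weight $x_\alpha$, the arc $s_0\to v$ with weight $1-\xi$, and the arc $s_0\to v'$ with weight $\xi$. The points for which the result is $a$-connected form an integral polytope.*

*Proof.* At a vertex of the polytope, the fractional coordinates are determined by the equations of the tight sets. Restrict these equations to the fractional coordinates. The rows of two intersecting tight sets have the same sum as the rows of their union and intersection. Hence, by standard uncrossing [14], a laminar family of tight sets spans all rows.

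A tight set that is not needy has a zero row. For a needy set $Z$, admissibility shows that the coefficient of $\xi$ is $[v'\in Z]-[v\in Z]$. So every column is the signed incidence vector of a path in the tree representing the laminar family. The system is therefore a network matrix, which is totally unimodular [19]. Its right-hand side is integral, so no coordinate is fractional. ∎

**Lemma 6 (Exchange lemma).** *Let $D$ be a configuration such that $w(J)\ge w(R)$ whenever $D(J,v)$ is $a$-connected. Then there is a $\kappa\in\mathbb F(z)^N$ such that $\omega(\cdot)=\operatorname{ord}\langle\kappa,\psi(\cdot)\rangle$ satisfies:*

*(a) $\omega(v)\le w(R)$;*

*(b) for every admissible $v'$ with $\omega(v')<\infty$, there is a $J\subseteq\mathcal A'$ with $w(J)\le\omega(v')$ such that $D(J,v')$ is $a$-connected.*

*Proof.* *Definition of $\kappa$.* Let $\alpha=s\to y$ be a bought arc of $D^*$ that is not loose. The minimal tight set $M_y$ of $D^*$ containing $y$ is critical and avoids $s$. Choose a terminal $t\in M_y$, and associate the triple $(y;s,t)$ with $\alpha$. Every critical set $Z$ of $D^*$ satisfies

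$$[s,t\in Z]=[s,y\in Z].\tag{4}$$

Indeed, $y\in Z$ implies $t\in Z$. If $s,t\in Z$ and $y\notin Z$, then $\alpha$ would join the differences of $Z$ and $M_y$.

Assign to $\alpha$ a spare arc $i(\alpha)$ from $s$ to $t$, and assign to every helper a spare arc parallel to it. There are enough spare arcs to make all these choices distinct. Let $h_\alpha$ be the head vector of the arc of $\mathcal A$ for which $\alpha$ stands. For the special arc, let $h_\alpha=\mathbf 1_{v'}\otimes\beta_0$, so that its triple has head $v'$.

Delete from $\Delta$ the terms of all spare arcs not assigned to helpers. For each bought arc $\alpha$ that is not loose, add the term $\tau_\alpha h_\alpha\chi_{i(\alpha)}^\top$ with a new variable $\tau_\alpha$. Let $f(v')$ be the coefficient of $\prod_\alpha\tau_\alpha$ in the determinant of the resulting matrix.

This matrix has the form in (3). On the right-hand side of (3), the vertex $v'$ and the variable $\tau$ of the special arc occur only in one column, as the summand $\tau\psi(v')$. Hence $f(v')=\langle\kappa,\psi(v')\rangle$ for a vector $\kappa$ that does not depend on $v'$.

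*Proof of (a).* Take $\lambda$ arc-disjoint spanning arborescences of $D^*$. Each enters every tight set exactly once. So together they use all bought arcs, and each has $|Z|-1$ edges inside every critical set $Z$.

Replace the bought arcs that are not loose by their triples, one at a time. By (4), this preserves the number of edges of each tree inside each critical set. In particular, the current tree is connected on $M_y$ when $sy$ is replaced by $st$, so it remains a spanning tree. Heads do not change. By (2) and Lemma 3(b), the coefficient of $z^{w(R)}$ in $f(v)$ is a nonzero polynomial in the random entries. Thus $\omega(v)\le w(R)$.

*Proof of (b).* By (2), there is a set $\mathcal B$ with $c(\mathcal B)\ne0$ that consists of all the new triples, some arcs of $\vec G$, some helpers, and a set $J_0\subseteq\mathcal A$ of weight $\omega(v')$. The head vectors of $\mathcal B$ are distinct, so $J_0\subseteq\mathcal A'$.

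Let $Z$ be critical in $D$, and consider the sum in Lemma 3(a). By Lemma 4 and (4), the triple of a non-special bought arc contributes $1$ if that arc enters $Z$ in $D$, and $0$ otherwise. The special triple contributes $[v'\in Z]-[s_0,v\in Z]$. By admissibility, this indicates whether $s_0\to v'$ enters $Z$. Hence at least $\lambda$ arcs of $D(J_0,v')$ enter $Z$.

Every other needy set has in-degree greater than $\lambda$ in $D$. So for small $\varepsilon>0$, the combination $(1-\varepsilon)D(R,v)+\varepsilon D(J_0,v')$ lies in the polytope of Lemma 5. Its cost is $(1-\varepsilon)w(R)+\varepsilon\,\omega(v')$. Write it as a convex combination of integral points. Those with $\xi=0$ have total coefficient $1-\varepsilon$, and each costs at least $w(R)$. Hence one with $\xi=1$ costs at most $\omega(v')$. ∎

## 4 Application to Edge-Connectivity Augmentation

> **Edge-Connectivity Augmentation**
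> **Input:** An undirected graph $G=(V,E)$, a set $L$ of links on $V$, and integers $\lambda,k$.
> **Question:** Is there a set $F\subseteq L$ with $|F|\le k$ such that $G+F$ is $\lambda$-edge-connected?

Parallel links are allowed, and each link may be used once. We first prove Theorem 2. Apply Lemma 2, and assume that some minimum-cost augmenting set has at most $k$ links.

Let $m=|L|$ and $\mu=20m^2$. Give each link $e$ the weight $w(e)=\mu^2\operatorname{cost}(e)+\mu+r(e)$, where the values $r(e)$ are independent and uniform in $\{1,\dots,10m\}$. These weights compare sets first by cost, then by size, and then by $r$. By the isolation lemma [17], with probability at least $9/10$ there is a unique minimum-weight augmenting set $F$. It has minimum cost and at most $k$ links.

As in color coding [1], give each link one of $10k^2$ colors at random. With probability at least $19/20$, the links of $F$ have distinct colors. We assume that both events occur.

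Let $H=G+F$, and call a cut *$H$-tight* if exactly $\lambda$ edges of $H$ cross it. Every link of $F$ crosses an $H$-tight cut, and every $H$-tight cut crossed by a link of $F$ is deficient. For a set $J$ of arcs of links, let $\ell(J)$ be the set of these links.

The *home* of a terminal $v$ is $\{v\}$, and the home of any other vertex is its chain. A link is *short* if some chain contains both its ends, and *long* otherwise. The ends of a long link have different homes. An end $u$ of a long link of $F$ is *free* if no $H$-tight cut crossed by the link splits the home of $u$. In particular, terminal ends are free.

The algorithm has three rounds. Each round divides links into classes of one color, assigns a vector to each link, and applies Lemma 1 to each class. To prove that a link $e\in F$ is selected, we exhibit a linear form whose order is minimized in the class of $e$ by $e$ alone. Note that no other link of this class belongs to $F$.

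### 4.1 Long Links with a Free End

**Lemma 7.** *One can compute a set $L_1$ of $k^{O(1)}$ links that contains every long link of $F$ with a free end.*

*Proof.* *Construction.* For each color and each ordered pair $(A,B)$ of distinct homes, form the class of long links $u'v'$ of this color whose ends have homes $A$ and $B$, respectively. Apply Construction 1 with a terminal $a\in A$, with $S=T$, and with $\mathcal A$ consisting of both arcs of all links of other colors. Give $e'=u'v'$ the vector $z^{w(e')}\psi(v')$.

*Correctness.* Let $e=uv\in F$ lie in this class, with $u$ free. Let $s_0$ be the end of $A$ other than $a$, or $s_0=a$ if $A=\{a\}$. Add to $\vec G$ both arcs of every link of $F\setminus\{e\}$, and the special arc $s_0\to v$.

A deficient set $Z\not\ni a$ has in-degree at least $d_H(Z)$, unless it splits $A$ and is crossed by $e$. In that case its in-degree is at least $d_H(Z)-1\ge\lambda$, because $u$ is free. So the digraph is $a$-connected. Delete added arcs as long as it stays $a$-connected. The special arc survives, since $H-e$ is not $\lambda$-edge-connected. We obtain a configuration $D$ without helpers.

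Let $K=\ell(R)$. By Lemma 4(b), we have $w(K)=w(R)$, and $D^-$ contains no arc of a link in $K$.

Let $e'=u'v'$ be any link of the class. A needy set that separates $v$ from $v'$ splits $B$ and hence avoids $A$. So $v'$ is admissible. A needy set entered by $s_0\to v'$ avoids $a$ and $s_0$, hence avoids $u'$, and so $e'$ crosses it. Consequently, if $D(J,v')$ is $a$-connected, then

$$F'=\big(F\setminus(K\cup\{e\})\big)\cup\ell(J)\cup\{e'\}$$

is augmenting. For $e'=e$, the optimality of $F$ gives the hypothesis of Lemma 6. For $e'\neq e$ with $\omega(v')<\infty$, take $J$ from Lemma 6(b). Then $F'\ne F$, so $w(F')>w(F)$, and therefore

$$w(e')+\omega(v')>w(e)+w(K)\ge w(e)+\omega(v).$$

Thus $e$ is the unique minimizer for $\kappa$, and it is selected. ∎

### 4.2 Long Links without a Free End

Let $S$ consist of $T$ and the ends of the links in $L_1$. Fix a long link $e=uv\in F$ without a free end. The homes $A$ of $u$ and $B$ of $v$ are then chains. Let $\mathcal A$ consist of both arcs of all links whose color differs from that of $e$. We first show how to move $v$ so that links are removed only from a region that stays well connected without them.

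**The region.** Consider the $H$-tight cuts that contain $v$, avoid $u$, and split $B$. There is at least one, since $v$ is not free. They are minimum $u$-$v$ cuts of $H$, so their intersection and their union $X$ are $H$-tight. The intersection is deficient and contains $v$, so it contains an end $b$ of $B$. Hence all these cuts avoid the other end $b'$.

Thus $X$ is deficient and splits $B$. It is disjoint from $A$, and every chain other than $B$ lies inside $X$ or is disjoint from $X$.

**The configuration.** Let the root $a$ be either end of $A$. Add the following arcs to $\vec G$:

- helpers in both directions between the ends of every chain disjoint from $X$;
- helpers from $b$ to $b'$;
- the special arc $a\to v$;
- both arcs of every link of $F\setminus\{e\}$, where tails in $B\setminus X$ are replaced by $b'$ and loops are discarded.

A needy set $Z$ avoids $A$, and if it contains $b'$, then it contains $B$. So its in-degree is at least $d_H(Z)$, and the digraph is $a$-connected. Call $Z$ *regular* if it is needy and does not split $B\setminus X$. The in-degree of a regular set equals $d_H(Z)$.

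Delete bought arcs as long as the digraph stays $a$-connected. Every regular $H$-tight set keeps all its entering arcs and is critical. This applies to $X$, so the special arc survives. We obtain a configuration $D$, and we put $K=\ell(R)$. In the next two lemmas, "tight" and "critical" refer to $D^*$.

**Lemma 8.** *Let $x\to y$ be a loose arc, and let $C$ be the chain of $x$. Then $x,y\in X$, and no arc of $D$ stands for the opposite arc of its link. Moreover, $C$ has an end $t$ such that*

*(a) some tight set entered by $x\to y$ contains $t$, and*

*(b) every critical set containing $x$ and $y$ contains $t$.*

*Proof.* Let $U$ be the union of the tight sets entered by $x\to y$. It is critical and avoids $x$, so it avoids an end $s$ of $C$. By Lemma 4(a), some critical set $Z$ contains $x$ and $y$ but not $s$. Then $Z$ contains the other end $t$ of $C$.

No helper enters $Z$, so $C$ is not disjoint from $X$. Tails in $B\setminus X$ were replaced, and hence $x\in X$. If $y\notin X$, then the arc standing for $y\to x$ enters $X$, contrary to Lemma 4(b). So $y\in X$. The tail of $y\to x$ was therefore not replaced, and by Lemma 4(b) this arc is absent from $D$.

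(a) Suppose that $t\notin U$. By Lemma 4(a), some critical set contains $x$ but not $t$, and hence contains $s$. Together with $Z$, this shows that no helper joins the ends of $C$. So $C\ne B$.

Since $x\notin S$, the link of our arc is not in $L_1$. By Lemma 7, it is short or has no free end. In both cases it crosses an $H$-tight cut that splits $C$. The side of this cut avoiding $a$ splits no other chain, so it is regular. It is therefore critical and entered by an arc of the link, which must be $x\to y$. So it lies in $U$. But it contains an end of $C$, a contradiction.

(b) Suppose that a critical set $Y$ contains $x$ and $y$ but not $t$. The tight set $Q=Y\cap Z$ contains $x$ and no end of $C$, so two bundles of $C$ enter it. The set $U\cap Q$ is tight and entered by $x\to y$, so it is deficient. It contains no end of $C$, and hence no vertex of $C$.

A bundle of $C$ enters $U$, since $t\in U$ and $x\notin U$. No arc joins $U\setminus Q$ and $Q\setminus U$. Hence this bundle and the two bundles entering $Q$ are three distinct bundles entering the tight set $U\cup Q$. This is impossible, as $3\lambda/2>\lambda$. ∎

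**Lemma 9.** *Every cut $W$ that splits $X$ is crossed by at least $\lambda/2$ edges of $H[X]-K$.*

*Proof.* We may assume that no bundle inside $X$ crosses $W$. Then $W$ splits no subpath of a chain that lies inside $X$.

Choose a minimal critical set $Y\subseteq X$ that splits some chain and is split by $W$. Such a set exists, since $X$ qualifies. Let $W'$ be the one of $Y\cap W$ and $Y\setminus W$ that is disjoint from the chain split by $Y$.

At least $\lambda$ arcs of $D^*$ enter $W'$. Exactly $\lambda$ arcs enter $Y$, and at least $\lambda/2$ of them form a bundle with head outside $W'$. Hence at least $\lambda/2$ arcs lead from $Y\setminus W'$ to $W'$.

Suppose that one of these arcs, $x\to y$, is loose. Take $t$ and a tight set $U\ni t$ entered by the arc from Lemma 8. By Lemma 8(b), $t\in Y$. The subpath from $x$ to $t$ then lies in $Y$, so $t\notin W'$. The critical set $U\cap Y$ contains $t$ and $y$ but not $x$. So it splits a chain, is split by $W$, and is smaller than $Y$, a contradiction.

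No helper and no special arc has both ends in $X$. Thus each of our arcs comes from an edge of $G$ or from a link outside $K$. Its tail is not $b'$, because $b'\notin X$. If its tail was moved during settling, then it moved along a subpath inside $X$ and stayed on the same side of $W$. So these arcs come from distinct edges of $H[X]-K$ that cross $W$. ∎

The next lemma shows that the helpers hide no violated cut.

**Lemma 10.** *Let $v'$ be an inner vertex of $B$, and let $D(J,v')$ be $a$-connected. Let $H'$ consist of $G$, the links in $(F\setminus(K\cup\{e\}))\cup\ell(J)$, and a new edge $uv'$. Then $H'$ is $\lambda$-edge-connected.*

*Proof.* Let $Z\not\ni a$ be deficient. If $Z$ is regular, then the arcs of $D(J,v')$ entering it come from distinct edges of $H'$ crossing it. Here $a\to v'$ corresponds to $uv'$, since $Z$ avoids $A$. If $Z$ is not regular, then one of two cases applies.

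*Case 1: A bundle with both ends outside $X$ crosses $Z$.* If $Z$ splits $X$, then this bundle and Lemma 9 provide $\lambda$ edges. Otherwise no link of $K$ crosses $Z$. Then $d_{H'}(Z)\ge d_H(Z)$, unless $e$ crosses $Z$ and $uv'$ does not. In that event $Z$ splits $B$, avoids $u$, and contains $v$. Since $Z\not\subseteq X$, the definition of $X$ shows that $Z$ is not $H$-tight. Thus $d_{H'}(Z)\ge d_H(Z)-1\ge\lambda$.

*Case 2: $B\setminus X\subseteq Z$ and $b\notin Z$.* The cut $Z\cup X$ contains $B$ and is crossed by at least $\lambda$ edges of $H$. At most $\lambda/2$ of them have an end in $X$, because $X$ is $H$-tight and is crossed by a bundle of $B$. The remaining ones belong to $H'$, cross $Z$, and are not edges of $B$. Together with the bundle of $B$ crossing $Z$, they provide $\lambda$ edges. ∎

We can now move both ends of $e$.

**Lemma 11.** *One can compute a set $L_2$ of $k^{O(1)}$ links that contains every long link of $F$ without a free end.*

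*Proof.* *Construction.* Use the classes from Lemma 7 in which $A$ and $B$ are both chains. Take $S$ as above, and let $\mathcal A$ consist of both arcs of all links of other colors. Apply Construction 1 twice. With a root in $A$ we obtain $\psi_B$, and with a root in $B$ we obtain $\psi_A$. Give $e'=u'v'$ the vector $z^{w(e')}\,\psi_A(u')\otimes\psi_B(v')$, which has dimension $N^2$.

*Correctness.* Let $e=uv\in F$ have no free end. Write $X_v,K_v,D_v$ for the objects defined above. Write $X_u,K_u,D_u$ for those obtained by exchanging the roles of $u$ and $v$. By Lemma 8, the weights of $K_u$ and $K_v$ equal those of the respective sets of loose arcs.

Lemma 10 with $v'=v$ and the optimality of $F$ give the hypothesis of Lemma 6 for $D_v$, and likewise for $D_u$. The special arcs start at the roots, so all inner vertices of chains are admissible. We obtain $\kappa_u,\kappa_v$ and the corresponding functions $\omega_u,\omega_v$.

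Let $e'=u'v'\ne e$ be a link of the class with $\omega_u(u')$ and $\omega_v(v')$ finite. Take $J_u,J_v$ from Lemma 6(b). We claim that

$$F'=\big(F\setminus(K_u\cup K_v\cup\{e\})\big)\cup\ell(J_u)\cup\ell(J_v)\cup\{e'\}$$

is augmenting.

We know that $X_v\cap A=X_u\cap B=\emptyset$. In particular, $b'\notin X_u\cup X_v$. The link $e$ joins the differences of the $H$-tight cuts $X_u$ and $X_v$, so (1) forces $X_u\cap X_v=\emptyset$.

Let $E_v$ consist of the edges of $H[X_v]-K_v$ and the bundles of $B$, and define $E_u$ symmetrically. These are disjoint sets of edges of $G+F'$. Now consider any cut $Z$.

- Suppose that $Z$ splits neither $X_u$ nor $A$. Then no link of $K_u$ crosses $Z$, and $u$ and $u'$ lie on the same side. So $d_{G+F'}(Z)$ is at least the value of $Z$ in the graph of Lemma 10 for $(J_v,v')$, which is at least $\lambda$.
- The case that $Z$ splits neither $X_v$ nor $B$ is symmetric.
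- Otherwise, by Lemma 9 and the size of the bundles, each of $E_u$ and $E_v$ has at least $\lambda/2$ edges crossing $Z$.

This proves the claim. Since $F'\ne F$, we have $w(F')>w(F)$, and therefore

$$w(e')+\omega_u(u')+\omega_v(v')>w(e)+w(K_u)+w(K_v)\ge w(e)+\omega_u(u)+\omega_v(v).$$

Thus $e$ is the unique minimizer for $\kappa_u\otimes\kappa_v$, and it is selected. ∎

### 4.3 Short Links

**Lemma 12.** *One can compute a set $L_3$ of $k^{O(1)}$ links that contains every short link of $F$.*

*Proof.* *Construction.* Let $S$ consist of $T$ and the ends of the links in $L_1\cup L_2$. Let $C$ be a chain with ends $a$ and $b$. Let $\mathcal A$ consist of the short links of $C$, each directed towards $b$, and identify these arcs with their links.

Apply Construction 1 with root $a$, but keep the scalars $y_e$ for $e\in\mathcal A$ as variables. Consider the $N^2+1$ rational functions $\det\Delta$ and $\chi_i^\top\Delta^{-1}h_j$, where $i$ and $j$ range over the spare arcs. The vector $p_e$ of a link $e\in\mathcal A$ is obtained by applying $y_e\,\partial/\partial y_e$ to each of these functions and then substituting $y_\alpha=z^{w(\alpha)}$ for all $\alpha\in\mathcal A$. It can be computed in polynomial time from

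$$\frac{\partial\det\Delta}{\partial y_e}=\det\Delta\cdot\chi_e^\top\Delta^{-1}h_e,\qquad\frac{\partial\Delta^{-1}}{\partial y_e}=-\Delta^{-1}h_e\chi_e^\top\Delta^{-1}.$$

There is one class for each chain and each color.

*Correctness.* Let $F_C=F\cap\mathcal A$. Let $D_C$ consist of $\vec G$, both arcs of every long link of $F$, and $k$ arcs from $b$ to every other terminal. We claim that, for $J\subseteq\mathcal A$, the digraph $D_C+J$ is $a$-connected if and only if $F_J=(F\setminus F_C)\cup J$ is augmenting.

Let $Z\not\ni a$ be deficient. If $b\notin Z$, then $Z$ avoids $C$ and contains a terminal, so it satisfies both connectivity conditions. If $b\in Z$, then $Z$ splits no chain other than $C$, and its in-degree in $D_C+J$ equals $d_{G+F_J}(Z)$. This proves the claim.

By Lemmas 7 and 11, the arcs of $D_C$ outside $\vec G$ can be identified with distinct spare arcs. Delete the terms of all other spare arcs from $\Delta$, and let $P(y)$ be the determinant of the result. By (2) and Lemma 3(a), $P$ contains the monomial $\prod_{e\in J}y_e$ only if $F_J$ is augmenting. By the minimality of $F$, any $\lambda$ arc-disjoint spanning arborescences of $D_C+F_C$ use all of $F_C$. So by Lemma 3(b), $P$ contains the monomial of $F_C$, and this is its unique lightest monomial.

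After the substitution, $y_e\,\partial P/\partial y_e$ therefore has order $w(F_C)$ for $e\in F_C$, and larger order for every other $e$. By (3), $P$ is a polynomial in our $N^2+1$ functions. By the chain rule, the substituted derivative equals $\langle\kappa,p_e\rangle$ for a vector $\kappa$ that does not depend on $e$. Thus each link of $F_C$ is the unique minimizer in its class. ∎

### 4.4 The Kernel

*Proof of Theorem 2.* Output $L^*=L_1\cup L_2\cup L_3$, or the empty set if Lemma 2 rejects. The three constructions do not refer to $F$. Each has $k^{O(1)}$ classes and vectors of dimension $k^{O(1)}$, so $|L^*|=k^{O(1)}$ always holds. By Lemmas 7, 11, and 12, we have $F\subseteq L^*$ unless the weights, the colors, or the field elements were chosen badly. This has probability at most $1/10+1/20+1/10=1/4$. ∎

*Proof of Theorem 1.* If Lemma 2 rejects, output a fixed no-instance. Otherwise compute $L^*$ with unit costs and discard all other links. This never creates a solution, and it preserves the existence of one with probability at least $3/4$.

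Let $T^*$ consist of $T$ and the ends of the links in $L^*$. Replace each part of a chain between consecutive vertices of $T^*$ by a single bundle with the smallest multiplicity on that part. This preserves the minimum cut value for every bipartition of $T^*$. Since every deficient cut splits $T^*$, it also preserves the augmenting subsets of $L^*$. The graph now has $k^{O(1)}$ vertices, but its edge multiplicities $m_1,\dots,m_q$ and the target $\lambda$ may still be large.

We use the theorem of Frank and Tardos [8]. Given $x\in\mathbb Q^r$ and a positive integer $M$, one can compute in polynomial time an $\bar x\in\mathbb Z^r$ with $\|\bar x\|_\infty\le2^{4r^3}M^{r(r+2)}$ such that $\langle x,g\rangle$ and $\langle\bar x,g\rangle$ have the same sign for all $g\in\mathbb Z^r$ with $\|g\|_1<M$.

Apply it to $(m_1,\dots,m_q,1,\lambda)$ with $M=q+k+2$. We obtain edge capacities, a common link capacity, and a target, all nonnegative and with $k^{O(1)}$ bits. A set of at most $k$ links is augmenting if and only if it raises the capacity of every cut to the new target. Deciding whether such a set exists is in NP, by a minimum cut computation. Edge-Connectivity Augmentation is NP-hard [6], so a polynomial-time reduction turns this question into an equivalent instance of the original problem of size $k^{O(1)}$. Finally, cap its budget at its number of links. ∎

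## 5 Conclusion

We showed that Edge-Connectivity Augmentation has a randomized polynomial kernel in the number of added links, with no assumption on the input graph or the target connectivity. Taking the union of $t$ independent copies of $L^*$ lowers the error probability to $4^{-t}$. Trying all subsets of $L^*$ with at most $k$ links also solves the cost version of Theorem 2 in randomized time $2^{O(k\log k)}$ times a polynomial in the input size.

**Outlook.** The degree of our polynomial is very large, and we have not tried to optimize it. It remains open whether there is a deterministic kernel, or one of small degree. For augmentation by one, Marx and Végh [16] also handle binary costs together with a separate bound on the number of links. Our proof does not cover this variant, because it needs polynomially bounded weights and because Lemma 6 relies on a single objective. Finally, Table 1 leaves the vertex-connectivity case open, already for the combined parameter $k+\lambda$.
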